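# A direct proof of properness and finiteness for totally geodesic submanifolds in the convex core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Oh proved that the convex core of a geometrically finite rank-one manifold of infinite volume contains only finitely many maximal totally geodesic submanifolds of dimension at least two, and that each is properly immersed with finite volume. Their proof uses theorems of Ratner, Dani–Margulis and Mozes–Shah on unipotent flows. We give a direct proof which needs from ergodic theory only Birkhoff's theorem and Poincaré recurrence. It applies to any closed subset of the core, and therefore also determines the closures of totally geodesic submanifolds in the core.

## 1. Introduction

A geodesic plane in a hyperbolic manifold of infinite volume can have a fractal closure. Lee and Oh [LO] showed that this never happens inside the convex core of a geometrically finite rank-one manifold, and derived properness and finiteness theorems. They remark that they know no direct argument for these theorems. The purpose of this paper is to give one.

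Let $X$ be a real, complex, quaternionic or octonionic hyperbolic space, and let $G=\operatorname{Isom}(X)^\circ$. Let $\Gamma<G$ be a non-elementary torsion-free discrete subgroup with limit set $\Lambda\subset\partial X$. Put
$$\mathcal M=\Gamma\backslash X,\qquad \operatorname{core}(\mathcal M)=\Gamma\backslash\operatorname{hull}(\Lambda).$$
We always assume that $\mathcal M$ is **geometrically finite**: the unit neighborhood of its core has finite volume.

A *totally geodesic submanifold* $\mathcal N\subset\mathcal M$ is the image of a complete totally geodesic subspace $Y\subset X$ of **dimension at least two**. The subspaces $\gamma Y$, $\gamma\in\Gamma$, are its *lifts*. Its volume is that of $\Gamma_Y\backslash Y$, where $\Gamma_Y=\operatorname{Stab}_\Gamma(Y)$. It is *properly immersed* if $\Gamma_Y\backslash Y\to\mathcal M$ is proper. The word *maximal* refers to inclusion among the totally geodesic submanifolds that lie in the core and differ from $\mathcal M$.

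### Properness and finiteness

The following are Theorems 1.1, 1.3 and 1.4 of [LO].

**Theorem 1.1 (Properness).** *If $\operatorname{Vol}(\mathcal M)=\infty$, then each maximal totally geodesic submanifold in $\operatorname{core}(\mathcal M)$ has finite volume and is properly immersed.*

**Theorem 1.2 (Finiteness).** *If $\operatorname{Vol}(\mathcal M)=\infty$, then $\operatorname{core}(\mathcal M)$ contains only finitely many maximal totally geodesic submanifolds. Moreover, the finite-volume totally geodesic submanifolds of $\mathcal M$ have only finitely many maximal members.*

### Closed subsets of the core

Both theorems come from one statement, in which $\mathcal M$ may have finite or infinite volume.

**Theorem 1.3.** *Let $F\subset\operatorname{core}(\mathcal M)$ be closed. There is a finite, possibly empty, collection of properly immersed totally geodesic submanifolds of finite volume, all contained in $F$, such that every totally geodesic submanifold contained in $F$ lies in one of them.*

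We also recover [LO, Theorem 1.10].

**Theorem 1.4 (Rigidity).**

1. *A totally geodesic submanifold in $\operatorname{core}(\mathcal M)$ has as its closure a totally geodesic submanifold of finite volume.*
2. *If $\operatorname{core}(\mathcal M)$ contains distinct maximal totally geodesic submanifolds $\mathcal N_1,\mathcal N_2,\dots$, then $\operatorname{Vol}(\mathcal M)<\infty$.*
3. *If these $\mathcal N_i$ have finite volume, their normalized volume measures converge to that of $\mathcal M$.*

Part (3) concerns lattices only, and nothing else depends on it. For that part alone we quote the $\operatorname{SL}_2(\mathbb R)$ case of Ratner's measure theorem. We do not reprove the orbit closure theorem in $\Gamma\backslash G$ that serves as a tool in [LO].

**Remark 1.5.** Theorems 1.1 and 1.2 were first proved for hyperbolic $3$-manifolds in [MMO, BO], and for real hyperbolic manifolds with Fuchsian ends in [LO2], by topological methods. For lattices, Theorem 1.4(1) was obtained from Ratner's work by Shah [Sh1] and Payne [Pa], and Theorem 1.4(3) follows from [MS].

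### On the proof

We enlarge the class of totally geodesic subspaces to a class of *cones* $C_V$, attached to unipotent subgroups $V$. We show by downward induction on $\dim V$ that the cones in $F$ are covered by finitely many finite-volume submanifolds.

If this fails in some dimension, averaging produces an invariant measure on the space of these cones that avoids every finite-volume submanifold of $F$. A typical cone is then isolated, apart from cones parallel to it. Otherwise polynomial drift would produce a cone of the next dimension, contrary to the induction hypothesis. Isolation forces the measure to charge a single cone, and such a cone is totally geodesic of finite volume. This is a contradiction.

The saving is that we never prove that a measure has additional invariance. The drift only has to produce a larger cone *contained in $F$*, and for this only one of the two drifting points has to be recurrent. This is why neither measure classification nor entropy is needed.

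Several ingredients are adapted from earlier work. Polynomial drift is due to Margulis [Ma] and Ratner [Ra], and Lemma 5.2 is modelled on the quasi-regular maps of Margulis–Tomanov [MT]. Theorem 3.1 is a simple case of the linearization method of Dani–Margulis [DM]. Magnifying a curve to gain a unipotent direction is a device of Shah [Sh2]. Finiteness is deduced from avoidance and countability in [MS, EMM], and an induction that enlarges unipotent subgroups appears in [LO2]. David–Kinneberg [DK] pass from Carnot subgroups in a limit set to totally geodesic subspaces in a different problem.

### Organization

- Section 2 introduces cones and describes their stabilizers.
- Section 3 proves the avoidance estimate, the only place where geometric finiteness is needed.
- Section 4 constructs and studies invariant measures.
- Section 5 proves isolation.
- Section 6 deduces the theorems above.

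## 2. Cones and their stabilizers

In this section, we define cones and give a criterion for a cone to be totally geodesic.

Fix $o\in X$ with stabilizer $K$. Let $\theta$ be the Cartan involution and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition. Give $\mathfrak g$ the inner product $-B(\cdot,\theta\,\cdot)$, where $B$ is the Killing form. Fix a line $\mathfrak a\subset\mathfrak p$ and write $A=\exp\mathfrak a=\{a_r:r>0\}$, so that
$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2,\qquad \operatorname{Ad}(a_r)|_{\mathfrak g_j}=r^j .$$
Here $\mathfrak g_{\pm2}$ may vanish, and $\mathfrak g_0=\mathfrak a\oplus(\mathfrak g_0\cap\mathfrak k)$. We write $z_j$ for the $\mathfrak g_j$-component of $z\in\mathfrak g$. Put $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2$, $N=\exp\mathfrak n$ and $N^-=\exp\theta\mathfrak n$. Polynomial maps on or into $N$ are understood in exponential coordinates.

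The geodesic $r\mapsto a_r.o$ runs from a point $\mathbf 0\in\partial X$ to a point $\infty\in\partial X$. Let $P$ be the stabilizer of $\infty$. The stabilizer of $\mathbf 0$ has Lie algebra $\mathfrak g_{\le0}$. The groups $N$, $N^-$ and $NA$ act simply transitively on $\partial X-\{\infty\}$, $\partial X-\{\mathbf 0\}$ and $X$, respectively.

Call $V<N$ *graded* if $V=\exp\mathfrak v$ for a nonzero subalgebra $\mathfrak v=\mathfrak v_1\oplus\mathfrak v_2$ with $\mathfrak v_j\subset\mathfrak g_j$. Set
$$C_V=VA.o,\qquad \Sigma_V=V\mathbf 0\cup\{\infty\},\qquad L_V=\{g\in G:g\Sigma_V=\Sigma_V\}.$$
The *cone* $C_V$ is the union of the geodesics joining $\infty$ to $V\mathbf 0$. It is a closed submanifold of $X$ of dimension $1+\dim V$. The group $L_V$ is closed and contains $AV$, and $L_V\cap N=V$.

The orbit of $o$ under a connected group with $\theta$-stable Lie algebra $\mathfrak h$ is totally geodesic, with tangent space $\mathfrak h\cap\mathfrak p$. Conversely, the stabilizer of a totally geodesic subspace through $o$ is transitive on it and has $\theta$-stable Lie algebra [He, Ch. IV, §7]. If $\mathfrak a\subset\mathfrak h$, then $\mathfrak v=\mathfrak h\cap\mathfrak n$ is graded and $\dim(\mathfrak h\cap\mathfrak p)=1+\dim\mathfrak v$, so the orbit is $C_V$. Since $G$ is transitive on geodesics, every totally geodesic subspace of dimension at least two has the form $gC_V$.

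**Lemma 2.1.** *Let $V$ be graded, and let $\mathfrak l$ be the Lie algebra of $L=L_V$.*

1. *If $w\in\mathfrak g$ and $\operatorname{Ad}(V)w\subset\mathfrak v+\mathfrak g_{\le0}$, then $w\in\mathfrak l$.*
2. *If $L\not\subset P$, then $\mathfrak l$ is $\theta$-stable and $C_V$ is totally geodesic.*
3. *In all cases $L$ preserves $C_V$.*

*Proof.* (1) The hypothesis says that the vector field of $w$ on $\partial X$ is tangent to $V\mathbf 0$. So for $v\in V$, the analytic curve $\exp(tw)v\mathbf 0$ lies in $\Sigma_V$ for small $t$. Now $\Sigma_V$ is an algebraic subset of the real projective variety $\partial X$, because $V\mathbf 0$ is Zariski closed in the open Bruhat cell $N\mathbf 0$. Hence the curve lies in $\Sigma_V$ for all $t$. As $V\mathbf 0$ is dense in $\Sigma_V$, we get $w\in\mathfrak l$.

(2) Since $V$ is transitive on $\Sigma_V-\{\infty\}$, some $\ell\in L$ sends $\infty$ to $\mathbf 0$. Then $L\cap N^-=\ell V\ell^{-1}$ is transitive on $\Sigma_V-\{\mathbf 0\}$. Therefore every $n\in N^-$ with $n\infty\in\Sigma_V$ belongs to $L$.

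For $0\ne w\in\mathfrak v_j$, the vectors $w$ and $\theta w$ span with $\mathfrak a$ a copy of $\mathfrak{sl}_2(\mathbb R)$. The Bruhat decomposition of $\operatorname{SL}_2(\mathbb R)$ gives
$$\exp(\mathbb R\,\theta w)\infty\subset\exp(\mathbb Rw)\mathbf 0\cup\{\infty\}\subset\Sigma_V .$$
Thus $\theta\mathfrak v\subset\mathfrak l\cap\theta\mathfrak n$, with equality by dimension. As $\mathfrak l\supset\mathfrak a$, it follows that
$$\mathfrak l=\theta\mathfrak v\oplus(\mathfrak l\cap\mathfrak g_0\cap\mathfrak k)\oplus\mathfrak a\oplus\mathfrak v .$$
This is $\theta$-stable, so $L^\circ.o=C_V$ is totally geodesic.

(3) If $L\subset P$, then $L$ preserves both $\infty$ and $V\mathbf 0$. Otherwise $C_V$ is, by (2), the union of all geodesics with both ends in $\Sigma_V$. ∎

## 3. Avoidance of cusps and of finite-volume submanifolds

In this section, we show that expanding polynomial curves spend most of their time in a compact set disjoint from given finite-volume submanifolds. Write $\pi:\Gamma\backslash G\to\mathcal M$ for the proper map $x\mapsto x.o$, and $|\cdot|$ for Lebesgue measure.

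**Theorem 3.1.** *Let $\mathcal W$ be a finite, possibly empty, union of finite-volume totally geodesic submanifolds. Let $d\ge1$ and $\eta>0$. There is a compact set $\Omega=\Omega(\mathcal W,d,\eta)\subset\mathcal M-\mathcal W$ with the following property.*

*Let $c:\mathbb R\to N$ be a nonconstant polynomial of degree at most $d$ with $c(0)=e$. Let $x\in\Gamma\backslash G$ satisfy $x.o\notin\mathcal W$ and $xc(\mathbb R)A.o\subset\operatorname{core}(\mathcal M)$. Then for every compact interval $I$ of positive length and all sufficiently small $r>0$,*
$$|\{s\in I:xc(s)a_r.o\in\Omega\}|\ge(1-\eta)|I| .$$

We begin with some standard facts.

**Lemma 3.2.** *A finite-volume totally geodesic submanifold has a locally finite family of lifts, so it is closed and properly immersed. It lies in the core. There are only countably many such submanifolds.*

*Proof.* Let $Y$ be a lift, and suppose that the ball $B(p,2\rho)\subset X$ injects into $\mathcal M$. If distinct lifts $\gamma_iY$ meet $B(p,\rho)$, then the sets $Y\cap\gamma_i^{-1}B(p,2\rho)$ embed disjointly in $\Gamma_Y\backslash Y$. Each contains a $\rho$-ball of $Y$, so there are finitely many.

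Since $\Gamma_Y$ has finite covolume in $Y$, its limit set is $\partial Y$, and its loxodromic fixed points are dense there. Thus $Y\subset\operatorname{hull}(\Lambda)$. Also $Y$ is the smallest totally geodesic subspace containing the axes of the loxodromic elements of $\Gamma_Y$. By dimension, finitely many axes suffice. Countability follows. ∎

Call $\phi:X\to[0,\infty)$ *quartic* if $\phi(g.o)$ is a polynomial of degree at most four in the entries of $\operatorname{Ad}(g)$ and $\operatorname{Ad}(g)^{-1}$. This notion is invariant under $G$.

**Lemma 3.3.** *Each totally geodesic subspace $Y$ admits a quartic function $\phi_Y$ that is invariant under $\operatorname{Stab}_G(Y)$, vanishes on $Y$, and satisfies $\phi_Y\ge\operatorname{dist}(\cdot,Y)^2$.*

*Proof.* Assume $o\in Y$. Let $\Pi$ be the orthogonal projection of $\mathfrak g$ onto the Lie algebra $\mathfrak h$ of the stabilizer. Since $\mathfrak h$ is $\theta$-stable, $\mathfrak h^\perp$ is also its Killing complement, so $\Pi$ commutes with the stabilizer. Using the Hilbert–Schmidt norm, put
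$$\phi(g.o)=\|\operatorname{Ad}(g)^{-1}\,\Pi\operatorname{Ad}(g)\|^2-\|\Pi\|^2 .$$
This is invariant under the stabilizer and vanishes on $Y$.

Let $w\in\mathfrak p$ be a unit normal to $Y$. Take an orthonormal eigenbasis of $\operatorname{ad}w$, with eigenvalues $\lambda_\alpha$. As $\Pi$ is symmetric,
$$\phi(\exp(tw).o)=\sum_{\alpha,\beta}\Pi_{\alpha\beta}^2\big(\cosh 2t(\lambda_\alpha-\lambda_\beta)-1\big)\ge2t^2\|[\operatorname{ad}w,\Pi]\|^2 .$$
For $0\ne y\in\mathfrak h\cap\mathfrak p$, the vector $[w,y]$ lies in $\mathfrak h^\perp$ and is nonzero because the rank is one. Hence $[\operatorname{ad}w,\Pi]\neq0$. By compactness of the set of unit normals, a multiple of $\phi$ works. ∎

Horoballs have similar functions. If $w$ is a unit vector in the top nonzero space $\mathfrak g_j$, then $\phi(g.o)=\|\operatorname{Ad}(g)^{-1}w\|^2$ satisfies $\phi(na_r.o)=r^{-2j}$ for $n\in N$. Translating $\phi$, we attach to each closed horoball $D$, equivariantly, a quartic function $\phi_D$ with $D=\{\phi_D\le1\}$.

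We use geometric finiteness in its standard cusp form [Bo]. There is a $\Gamma$-invariant, locally finite, possibly empty family $\mathcal H$ of disjoint closed horoballs such that, for every $\varepsilon>0$, the set
$$\mathcal C_\varepsilon=\Gamma\backslash\{p\in\operatorname{hull}(\Lambda):\phi_D(p)\ge\varepsilon\text{ for all }D\in\mathcal H\}$$
is compact.

*Proof of Theorem 3.1.* Let $\mathcal Y$ be the family of lifts of the members of $\mathcal W$, and choose the functions $\phi_Y$, $Y\in\mathcal Y$, equivariantly under $\Gamma$. Write $x=\Gamma g$ and $q_r(s)=gc(s)a_r.o$. For $D\in\mathcal H\cup\mathcal Y$, the function $f_D(s)=\phi_D(q_r(s))$ is a polynomial whose degree is bounded in terms of $d$.

We claim that for all small $r$,
$$\max_If_D\ge1\quad\text{for every }D\in\mathcal H\cup\mathcal Y. \tag{3.1}$$
Suppose this fails along a sequence $r\to0$. Then $q_r(I)$ lies in a horoball of $\mathcal H$ or in the closed unit neighborhood of some $Y\in\mathcal Y$. These sets are convex and form a locally finite family. Choose $s,s'\in I$ with $c(s)\ne c(s')$. The segments $[q_r(s),q_r(s')]$ converge to a complete geodesic, so we may assume that $D$ is independent of $r$. A horoball contains no complete geodesic, so $D=Y\in\mathcal Y$.

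The polynomials $f_Y$ are uniformly bounded on $I$, and hence bounded at each $s\in\mathbb R$. Therefore $gc(s)\mathbf 0\in\partial Y$ for all $s\in\mathbb R$. Taking $s=0$ and $s\to\infty$ gives $g\mathbf 0,g\infty\in\partial Y$. Thus $g.o\in Y$, a contradiction. This proves (3.1).

By (3.1), $f_D$ has supremum $1$ on each component $J$ of $\{s\in I:f_D(s)<1\}$. By Lagrange interpolation, for each $\delta>0$ there is $\varepsilon(\delta)\in(0,1)$, depending only on $\delta$ and $d$, such that
$$|\{s\in J:f_D(s)<\varepsilon(\delta)\}|\le\delta|J|. \tag{3.2}$$
The intervals $J$ coming from horoballs are disjoint. So with $\Omega_0=\mathcal C_{\varepsilon(\eta/2)}$, the closed set $E=\{s\in I:xc(s)a_r.o\in\Omega_0\}$ has $|E|\ge(1-\eta/2)|I|$.

By compactness and local finiteness, there is $m\ge1$ such that each point over $\Omega_0$ lies in at most $m$ of the sets $\{\phi_Y<1\}$. Consider the intervals $J$ that come from $\mathcal Y$ and meet $E$. If such an interval contains $s$, it contains the nearest point of $E$ to the left or to the right of $s$. Hence $s$ lies in at most $2m$ of them, and their total length is at most $2m|I|$.

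Let $\Omega$ consist of the points of $\Omega_0$ over which $\phi_Y\ge\varepsilon(\eta/4m)$ for all $Y\in\mathcal Y$. By (3.2), this condition discards a subset of $E$ of measure at most $\eta|I|/2$. ∎

## 4. Invariant measures on the space of cones

In this section, we construct a measure on the cones in $F$ and establish two properties of such measures.

Fix a closed set $F\subset\operatorname{core}(\mathcal M)$. For graded $V$ and $k\ge1$, put
$$Z_V=\{x\in\Gamma\backslash G:xC_V\subset F\},\qquad F_k=\bigcup_{\dim V=k}\pi(Z_V).$$
The set $Z_V$ is closed, and it is $L_V$-invariant by Lemma 2.1(3). In particular, $F_k$ is the union of the cones $xC_V\subset F$ with $\dim V=k$.

By Lemma 3.2, we can list the finite-volume totally geodesic submanifolds contained in $F$. Let $\mathcal W_i$ be the union of the first $i$ of them, or of all of them if there are fewer than $i$.

**Proposition 4.1.** *Suppose that $F_k\not\subset\mathcal W_i$ for every $i$. Then there are a graded $V$ of dimension $k$ and an $AV$-invariant probability measure $\mu$ on $Z_V$ such that $\mu(\pi^{-1}\mathcal W_i)=0$ for all $i$.*

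*Proof.* Fix $i$. Choose a graded $V$ of dimension $k$ and $x\in Z_V$ with $x.o\notin\mathcal W_i$. Let $\lambda$ be an absolutely continuous probability measure on $V$, supported so near $e$ that $xv.o\notin\mathcal W_i$ on its support. Fix $0\ne w\in\mathfrak v$. Let $\nu_r$ be the distribution of $xv\exp(sw)a_r$, where $v$ has law $\lambda$ and $s$ is independent and uniform in $[0,1]$. By Theorem 3.1 and Fatou's lemma,
$$\liminf_{r\to0}\nu_r\big(\pi^{-1}\Omega(\mathcal W_l,1,\eta)\big)\ge1-\eta\qquad(l\le i,\ \eta>0).$$

For $v_0\in V$ we have $a_rv_0=(a_rv_0a_r^{-1})a_r$, and $a_rv_0a_r^{-1}\to e$ as $r\to0$. The law of $v\exp(sw)$ is absolutely continuous, and translation is continuous in $L^1(V)$. So $\nu_r$ is asymptotically $V$-invariant. Consequently, a weak-$*$ limit $\mu_i$ of $\frac1T\int_0^T\nu_{e^{-t}}\,dt$ as $T\to\infty$ is $AV$-invariant and supported on $\pi^{-1}F$. It satisfies
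$$\mu_i\big(\pi^{-1}\Omega(\mathcal W_l,1,\eta)\big)\ge1-\eta\qquad(l\le i,\ \eta>0).$$

Now let $i\to\infty$ along a subsequence on which both the Lie algebras and the measures converge. We obtain a graded $V$ of dimension $k$ and an $AV$-invariant measure $\mu$ satisfying these inequalities for all $l$. Thus $\mu$ is a probability measure giving no mass to any $\pi^{-1}\mathcal W_l$. Its support is $AV$-invariant and lies in $\pi^{-1}F$, hence in $Z_V$. ∎

### Recurrence

Call $x$ *strongly $V$-recurrent* if, for every $v\in V$ and every sequence $r_i\to\infty$, there are $v_i\to v$ in $V$ with $x\,a_{r_i}v_ia_{r_i}^{-1}\to x$.

**Lemma 4.2.** *For any $V$-invariant probability measure on $\Gamma\backslash G$, almost every point is strongly $V$-recurrent.*

*Proof.* By second countability and a diagonal argument, it suffices to prove the following for a compact $O\subset\Gamma\backslash G$ and a nonempty open $U\subset V$: for almost every $x\in O$, the set $xa_rUa_r^{-1}$ meets $O$ for all large $r$.

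The set $U$ contains $\exp(Jw_1)\exp(Jw_2)$ for some $w_j\in\mathfrak v_j$ and some $J=[1,1+\varepsilon]$. By Birkhoff's theorem, under a flow preserving a probability measure, almost every point of a measurable set visits that set with a positive limiting frequency. Such a point returns at some time in $TJ$ for every large $T$. Hence the compact sets
$$O_m=\{x\in O:x\exp(r^2Jw_2)\cap O\ne\emptyset\text{ for all }r\ge m\}$$
cover almost all of $O$. For the same reason, almost every $x\in O_m$ satisfies $x\exp(rJw_1)\cap O_m\ne\emptyset$ for all large $r$. The two returns together give the claim. ∎

### Orbits of positive measure

**Proposition 4.3.** *Let $\mu$ be an $AV$-invariant probability measure on $\Gamma\backslash G$, and let $x\in\Gamma\backslash G$.*

1. *We have $\mu(xP)=0$.*
2. *If $\mu(xL_V)>0$, then $xC_V$ is a totally geodesic submanifold of finite volume, and $\pi_*(\mu|_{xL_V})$ is a multiple of its volume measure.*

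*Proof.* Conjugating $\Gamma$, assume $x=\Gamma e$. Let $Q$ be $P$ or $L_V$, suppose $\mu(xQ)>0$, and put $\Delta=\Gamma\cap Q$. Then $\mu|_{xQ}$ defines a finite $AV$-invariant measure $\nu$ on $\Delta\backslash Q$.

By Poincaré recurrence for $A$, the point $q\mathbf 0$ is a limit point of $\Delta$ for almost every $\Delta q$, and hence for every $\Delta q\in\operatorname{supp}\nu$. This support is $V$-invariant, so $\Delta$ has infinitely many limit points. A discrete group fixing a point of $\partial X$ has at most two. Therefore $Q\not\subset P$. This proves (1). In case (2) it shows, by Lemma 2.1, that $Y=C_V$ is totally geodesic.

Let $\bar\nu$ be the image of $\nu$ on $\Delta\backslash Y$. Let $T$ be the operator on functions on $\Delta\backslash Y$ that averages over unit balls of $Y$. It is symmetric and preserves integrals. Since $VA$ acts simply transitively on $Y$, there is a probability measure $\sigma$ on $VA$ with
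$$Tf(q.o)=\int f(qb.o)\,d\sigma(b)\qquad(q\in L_V).$$
The $AV$-invariance of $\nu$ thus makes $\bar\nu$ invariant under $T$. So $\bar\nu$ has an integrable density $f$ with $Tf=f$, and $f$ is continuous.

For $t\geq0$ we have $T\min(f,t)\le\min(f,t)$. The two sides have the same integral, so they are equal. Evaluating at a point $p$ with $t=f(p)$ shows that $f\ge f(p)$ on the unit ball about $p$. By symmetry $f$ is locally constant, hence constant. As $\bar\nu$ is finite and nonzero, $\Delta\backslash Y$ has finite volume. ∎

## 5. Isolation of recurrent cones

In this section, we prove the main step of the induction. Fix a graded $V$ of dimension $k$, and write $L=L_V$.

**Theorem 5.1.** *Suppose that $F_{k+1}\subset\mathcal W_m$. Let $x\in Z_V$ be strongly $V$-recurrent, with $x.o\notin\mathcal W_m$. Then every $g\in G$ sufficiently close to $e$ with $xg\in Z_V$ belongs to $NL$.*

We first turn a sequence of nearby cones into a curve of cones. We then magnify that curve to obtain a larger cone.

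**Lemma 5.2.** *Let $x\in Z_V$ be strongly $V$-recurrent. Suppose that $xg_i\in Z_V$, where $g_i\to e$ and $g_i\notin NL$. Then there is a polynomial $c:\mathbb R\to\operatorname N_N(V)$, with values in the normalizer of $V$ in $N$, such that*
$$c(0)=e,\qquad c(\mathbb R)\not\subset V,\qquad xc(\mathbb R)\subset Z_V .$$

*Proof.* Let $\mathfrak r$ be an $A$-invariant complement to $\mathfrak l$ in $\mathfrak g$. Write $g_i=\exp(w_i)\ell_i$ with $\ell_i\in L$ and $w_i\in\mathfrak r$, $w_i\to0$. Then $w_i\notin\mathfrak n$. Since $Z_V$ is $L$-invariant, $x\exp(w_i)\in Z_V$.

*Choice of scale.* For $z\in\mathfrak g$, let $z_2'$ be the projection of $z_2$ along $\mathfrak v_2$ onto a fixed complement of $\mathfrak v_2$ in $\mathfrak g_2$. Let $U$ be a compact neighborhood of $e$ in $V$. For $r\ge1$, set
$$y_i(r)=r\operatorname{Ad}(a_r^{-1})w_i\in\mathfrak r,\qquad D_i(r)=\|y_i(r)\|+r\max_{v\in U}\big\|(\operatorname{Ad}(v^{-1})y_i(r))_2'\big\| .$$
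As $i\to\infty$, we have $D_i\to0$ uniformly on bounded intervals. For fixed $i$, we have $D_i(r)\to\infty$ as $r\to\infty$, because $w_i\notin\mathfrak n$. So for large $i$ we can choose $r_i\to\infty$ with $D_i(r_i)=1$.

Pass to a subsequence so that $y_i(r_i)\to y\in\mathfrak r$, and so that the polynomial maps
$$v\mapsto r_i\big(\operatorname{Ad}(v^{-1})y_i(r_i)\big)_2',$$
which have bounded degree, converge locally uniformly on $V$ to a polynomial $h$. Then $(y,h)\ne(0,0)$. Put $z(v)=\operatorname{Ad}(v^{-1})y$. Since $r_i\to\infty$, we have $z(v)_2'=0$ for all $v$.

*The limit.* For small $z\in\mathfrak g$, write $\exp z=\exp p(z)\exp n(z)$ with $p(z)\in\mathfrak g_{\le0}$ and $n(z)\in\mathfrak n$. Taylor expansion gives
$$n(z)_1=z_1+O(\|z\|^2),\qquad n(z)_2=z_2+q(z)+O(\|z\|^3),$$
where $q:\mathfrak g\to\mathfrak g_2$ is quadratic. For $r\ge1$, the map $\operatorname{Ad}(a_r)$ does not expand $\mathfrak g_{\le0}$. Hence, uniformly for bounded $z$ as $r\to\infty$,
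$$a_r\exp(z/r)a_r^{-1}=\exp\big(O(1/r)\big)\exp\big(z_1+rz_2+q(z)+O(1/r)\big), \tag{5.1}$$
where the last factor lies in $N$. Since $\exp\mathfrak v_2$ is central in $N$, multiplying on the right by an element of $V$ replaces $z_2$ by $z_2'$.

Let $v_i\to v$ in $V$, and put $\hat v_i=a_{r_i}v_ia_{r_i}^{-1}\in V$. Then $\hat v_i^{-1}\exp(w_i)\hat v_i$ is the left side of (5.1), with $r=r_i$ and $z=\operatorname{Ad}(v_i^{-1})y_i(r_i)$. Therefore, in $G/V$,
$$\hat v_i^{-1}\exp(w_i)V\longrightarrow\psi(v)V,\qquad \psi(v):=\exp\big(z(v)_1+h(v)+q(z(v))\big). \tag{5.2}$$

*Properties of $\psi$.* The polynomial map $\psi:V\to N$ has four properties.

- We have $\psi(e)\in V$. To see this, take $v_i=e$ in (5.2).
- We have $x\psi(v)\in Z_V$. Indeed, choose $v_i\to v$ with $x\hat v_i\to x$, and pass to the limit in $(x\hat v_i)\,\hat v_i^{-1}\exp(w_i)V\subset Z_V$.
- Each $\psi(v)$ normalizes $V$. For $v_0\in V$, the sequence $v_ia_{r_i}^{-1}v_0a_{r_i}$ also tends to $v$, and using it replaces $\hat v_i$ by $\hat v_iv_0$. So (5.2) gives $v_0^{-1}\psi(v)V=\psi(v)V$.
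- We have $\psi(V)\not\subset V$. If $y=0$, this holds because $\psi=\exp h$ and $h\ne0$. If $y\ne0$, then $y\notin\mathfrak l$, so Lemma 2.1(1) gives $v$ with $z(v)\notin\mathfrak v+\mathfrak g_{\le0}$. As $z(v)_2'=0$, this means $z(v)_1\notin\mathfrak v_1$.

Choose $w\in\mathfrak v$ with $\psi(\exp w)\notin V$, and set $c(s)=\psi(\exp sw)\psi(e)^{-1}$. ∎

*Proof of Theorem 5.1.* Suppose the conclusion fails, and let $c$ be given by Lemma 5.2. Let $\bar c=\exp b$ be its image in $\operatorname N_N(V)/V$. The Lie algebra of this group is graded in degrees $1$ and $2$. With $\omega=b'-\frac12[b,b']$, the Campbell–Hausdorff formula gives
$$\log\big(\bar c(s)^{-1}\bar c(s+\tau)\big)=\tau\,\omega(s)+\tfrac{\tau^2}{2}\,\omega'(s)+O(\tau^3). \tag{5.3}$$
Since $\bar c$ is nonconstant, $\omega\not\equiv0$. Let $j\in\{1,2\}$ be the largest degree with $\omega_j\not\equiv0$. Let $I$ be a compact interval of positive length on which $\omega_j$ has no zero.

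By Theorem 3.1, there are $r_i\to0$ and $s_i\to s$ in $I$ such that $xc(s_i)a_{r_i}$ converges to a point $x'$ with $x'.o\notin\mathcal W_m$. For each $t\in\mathbb R$, (5.3) yields
$$a_{r_i}^{-1}\,\bar c(s_i)^{-1}\bar c(s_i+tr_i^{\,j})\,a_{r_i}\longrightarrow\exp(t\,\omega_j(s)).$$
Indeed, if $j=2$, the degree-one component of the logarithm of the left side is $O(r_i)$. If $j=1$, then $\omega_2\equiv0$, and the degree-two component is $O(r_i)$.

Let $V'<N$ be the preimage of $\exp(\mathbb R\,\omega_j(s))$. It is graded of dimension $k+1$. Since $xc(s_i+tr_i^{\,j})a_{r_i}V\subset Z_V$, passing to the limit gives $x'V'\subset Z_V$. Hence $x'V'A.o\subset F$. Thus $x'.o\in F_{k+1}\subset\mathcal W_m$, a contradiction. ∎

## 6. Properness, finiteness and rigidity

In this section, we carry out the induction and deduce the theorems of the introduction.

We use the following observation. If a totally geodesic subspace $Y$ is not contained in another one, then their intersection is null in $Y$. Hence a totally geodesic submanifold covered by finitely many others lies in one of them, and each of its lifts lies in a lift of that one.

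### Closed subsets of the core

*Proof of Theorem 1.3.* We show by downward induction that each $F_k$ lies in some $\mathcal W_i$. For $k>\dim N$ the set $F_k$ is empty. Suppose that $F_{k+1}\subset\mathcal W_m$, but that $F_k$ lies in no $\mathcal W_i$. Take $V$ and $\mu$ from Proposition 4.1, and write $L=L_V$ and $\Sigma=\Sigma_V$.

Almost every $x$ is strongly $V$-recurrent by Lemma 4.2, and satisfies $x.o\notin\bigcup_i\mathcal W_i$. For each such $x$, Theorem 5.1 gives a neighborhood $O_x$ of $e$ such that
$$g\in O_x,\quad xg\in Z_V\quad\Longrightarrow\quad g\in NL .$$
By second countability, some set $E$ of such points has positive outer measure and admits a common symmetric neighborhood $O$. Shrinking $E$, we may assume that any two of its points have the form $x$ and $xg$ with $g\in O$. Applying the implication at both points gives $g\in NL$ and $g^{-1}\in NL$.

We claim that $g\in L\cup P$. If $g=n\ell\notin L$, then $n\notin V$, and so
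$$g\Sigma\cap\Sigma=n\Sigma\cap\Sigma=\{\infty\}.$$
In the same way $g^{-1}\Sigma\cap\Sigma=\{\infty\}$, that is, $\Sigma\cap g\Sigma=\{g\infty\}$. Hence $g\infty=\infty$, proving the claim.

Thus $E\subset xL\cup xP$ for any $x\in E$. By Proposition 4.3(1), $\mu(xL)>0$. By Proposition 4.3(2), $xC_V$ is a finite-volume totally geodesic submanifold. It is contained in $F$, so it lies in some $\mathcal W_i$. But it contains $x.o$, a contradiction. This completes the induction.

Choose $i$ so that $\mathcal W_i$ contains all the sets $F_k$. Every totally geodesic submanifold in $F$ is a cone $xC_V$. It therefore lies in $\mathcal W_i$, and hence in one of its members. These are properly immersed by Lemma 3.2. ∎

### Properness and finiteness

*Proof of Theorems 1.1 and 1.2.* Apply Theorem 1.3 to $F=\operatorname{core}(\mathcal M)$. The resulting submanifolds have finite volume, so none equals $\mathcal M$. Every maximal totally geodesic submanifold in the core lies in one of them, and hence equals it. Finite-volume submanifolds lie in the core by Lemma 3.2, so the same holds for those that are maximal among them. ∎

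### Rigidity

*Proof of Theorem 1.4(1) and (2).* Let $\mathcal N\subset\operatorname{core}(\mathcal M)$ be totally geodesic. Theorem 1.3 with $F=\overline{\mathcal N}$ gives a closed totally geodesic submanifold $\mathcal N'$ of finite volume with $\mathcal N\subset\mathcal N'\subset\overline{\mathcal N}$. So $\overline{\mathcal N}=\mathcal N'$. Part (2) follows from Theorem 1.2. ∎

### Equidistribution

Here, and only here, we use the following case of Ratner's theorem [Ra], which has a short proof in [Ei]. *Let $H<G$ be connected and locally isomorphic to $\operatorname{SL}_2(\mathbb R)$. Then every $H$-invariant ergodic probability measure on $\Gamma\backslash G$ is the $S$-invariant measure on a closed orbit $xS$, for some closed connected subgroup $S\supset H$.*

*Proof of Theorem 1.4(3).* Write $\mathcal N_i=x_iC_{V_i}$ with $C_{V_i}$ totally geodesic. Its stabilizer is $L_{V_i}$, which is reductive by Lemma 2.1 and hence unimodular. So $x_iL_{V_i}$ carries an invariant probability measure $\mu_i$, which projects to the normalized volume of $\mathcal N_i$.

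Choose a unit vector $w_i\in\mathfrak g_1\cup\mathfrak g_2$ tangent to $V_i$. Consider any subsequence on which $w_i\to w$ and $\mu_i\to\mu$. By Lemma 2.1(2), $\mu$ is invariant under the group $H\supset A$ whose Lie algebra is spanned by $w$, $\theta w$ and $\mathfrak a$.

Let $\mathcal W$ be empty or a finite-volume totally geodesic submanifold other than $\mathcal M$. By maximality, $\mathcal N_i\not\subset\mathcal W$ for large $i$, and then $\mu_i(\pi^{-1}\mathcal W)=0$. Apply Theorem 3.1 with $c(s)=\exp(sw_i)$. Fatou's lemma and the invariance of $\mu_i$ give
$$\mu_i\big(\pi^{-1}\Omega(\mathcal W,1,\eta)\big)\ge1-\eta .$$
Hence $\mu$ is a probability measure with $\mu(\pi^{-1}\mathcal W)=0$. By Lemma 3.2, almost every $H$-ergodic component $\nu$ of $\mu$ has this property for all $\mathcal W$ at once.

Such a $\nu$ is the invariant measure on an orbit $xS$ with $S\supset H$. Its Lie algebra $\mathfrak s$ is $A$-invariant. Put $\mathfrak v=\mathfrak s\cap\mathfrak n$ and $V=\exp\mathfrak v$. Then $\operatorname{Ad}(V)\mathfrak s=\mathfrak s\subset\mathfrak v+\mathfrak g_{\le0}$, so $S\subset L_V$ by Lemma 2.1(1). By Proposition 4.3(2), $\pi_*\nu$ is the normalized volume of a finite-volume totally geodesic submanifold, which can only be $\mathcal M$. Thus $\pi_*\mu$ is the normalized volume of $\mathcal M$ for every subsequential limit $\mu$. Since $\pi$ is proper, the result follows. ∎

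## References

[BO] Y. Benoist and H. Oh, *Geodesic planes in geometrically finite acylindrical 3-manifolds*, Ergodic Theory Dynam. Systems 42 (2022).

[Bo] B. Bowditch, *Geometrical finiteness with variable negative curvature*, Duke Math. J. 77 (1995).

[DM] S. G. Dani and G. A. Margulis, *Limit distributions of orbits of unipotent flows and values of quadratic forms*, Adv. Soviet Math. 16 (1993).

[DK] G. C. David and K. Kinneberg, *Rigidity for convex-cocompact actions on rank-one symmetric spaces*, Geom. Topol. 22 (2018).

[Ei] M. Einsiedler, *Ratner's theorem on SL(2,ℝ)-invariant measures*, Jahresber. Deutsch. Math.-Verein. 108 (2006); arXiv:math/0603483.

[EMM] A. Eskin, M. Mirzakhani and A. Mohammadi, *Isolation, equidistribution, and orbit closures for the SL(2,ℝ) action on moduli space*, Ann. of Math. 182 (2015).

[He] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

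[LO] M. Lee and H. Oh, *Properness and finiteness of totally geodesic submanifolds in the convex core*, arXiv:2511.09377.

[LO2] M. Lee and H. Oh, *Orbit closures of unipotent flows for hyperbolic manifolds with Fuchsian ends*, arXiv:1902.06621.

[Ma] G. A. Margulis, *Discrete subgroups and ergodic theory*, in Number Theory, Trace Formulas and Discrete Groups, Academic Press, 1989.

[MT] G. A. Margulis and G. Tomanov, *Invariant measures for actions of unipotent groups over local fields on homogeneous spaces*, Invent. Math. 116 (1994).

[MMO] C. McMullen, A. Mohammadi and H. Oh, *Geodesic planes in hyperbolic 3-manifolds*, Invent. Math. 209 (2017).

[MS] S. Mozes and N. Shah, *On the space of ergodic invariant measures of unipotent flows*, Ergodic Theory Dynam. Systems 15 (1995).

[Pa] T. Payne, *Closures of totally geodesic immersions into locally symmetric spaces of noncompact type*, Proc. Amer. Math. Soc. 127 (1999).

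[Ra] M. Ratner, *On Raghunathan's measure conjecture*, Ann. of Math. 134 (1991).

[Sh1] N. Shah, *Closures of totally geodesic immersions in manifolds of constant negative curvature*, in Group Theory from a Geometrical Viewpoint, World Scientific, 1991.

[Sh2] N. Shah, *Limiting distributions of curves under geodesic flow on hyperbolic manifolds*, Duke Math. J. 148 (2009).
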